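\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\defn#1{\textbf{\textit{\boldmath #1}}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\NE}{\mathrm{NE}}

\title{Planar Graph Orientation with Interval Constraints,\\
Applied to $st$-Orientations with Few Transitive Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How few transitive edges can we get when we orient a planar graph acyclically
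from a source $s$ to a sink $t$? Binucci, Didimo, and Patrignani showed in 2022
that even reaching zero is NP-hard in general graphs, and left the complexity of
the planar problem open. We settle their question, and the answer has two
halves. When $s$ and $t$ share a face, we can decide in $O(n^2)$ time whether
zero transitive edges is achievable. In particular, cover graphs of planar
lattices can be recognized in polynomial time. Yet minimizing the number of
transitive edges is NP-hard, even for plane graphs of maximum degree $5$ with
$s$ and $t$ on the outer face. We also give a $2$-approximation, and an exact
polynomial-time algorithm for maximum degree $3$. Both halves build on the Planar
Graph Orientation framework of the MIT Hardness Group. We extend their
face-potential argument from alternators to arbitrary bounds on consecutive edges
at a vertex, and we show that a budget for transitive edges can simulate
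alternators together with \textsc{or} vertices, which is NP-hard.
\end{abstract}

\section{Introduction}

Many algorithms for planar graphs begin by computing an \emph{$st$-orientation}:
an acyclic orientation whose only source is $s$ and whose only sink is $t$. One
such orientation can be found in linear time \cite{ET76}, but there may be
exponentially many, and some are more useful than others. A natural measure is the
number of \emph{transitive} edges, those whose endpoints are also joined by a
longer directed path. A planar $st$-orientation without transitive edges is the
Hasse diagram of a lattice. It has a compact straight-line dominance drawing,
whereas the same drawing method spends a bend on each transitive edge
\cite{DTT92}.

Binucci, Didimo, and Patrignani \cite{BDP} introduced the problem of minimizing
the number of transitive edges. They proved that, in general graphs, it is
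NP-complete to decide whether the minimum is zero. Binucci, Liotta, Montecchiani,
Ortali, and Piselli \cite{BLMOP} extended this hardness to bounded diameter and
bounded degree, and gave a fixed-parameter algorithm for treewidth. D\"ocker and
Linz \cite{DL26} recently lowered the degree bound to $3$. The applications,
however, concern planar graphs. For these, \cite{BDP} gives an integer linear
program that performs well in experiments, and poses the complexity of the problem
as its first open question.

Our starting point is the \emph{Graph Orientation} framework of the MIT Hardness
Group \cite{MIT26}, which classifies orientation problems by the local patterns
that they allow at a vertex. One of its results is that planar instances with
exact in-degrees and ``alternator'' vertices are in P. The proof rounds a
fractional solution with the help of a potential on the faces, and it led to an
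algorithm for the puzzle KPlumber. We use this framework to answer two questions:
\begin{enumerate}
\item Can we tell whether a planar graph has an $st$-orientation with \emph{no}
  transitive edge? We can. Seen from the angles of the embedding, forbidding a
  transitive edge is a constraint of the same kind as an alternator, so face
  potentials apply.
\item Can we \emph{minimize} the number of transitive edges? We cannot, unless
  $\mathrm P=\mathrm{NP}$. An edge can be transitive because of either of its two
  faces, but it is counted only once. A transitive edge that one face forces is
  thus free of charge for the other face, and this is enough to build \textsc{or}
  vertices.
\end{enumerate}

\subsection{Problem}

An \defn{instance} $(G,s,t)$ consists of a simple graph $G$ with $n\ge3$ vertices
and two distinct vertices $s,t$. An \defn{$st$-orientation} is an acyclic
orientation of $G$ in which $s$ is the only source and $t$ is the only sink. One
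exists exactly when $G+st$ is $2$-connected \cite{ET76}, which we always assume.
An edge $u\to v$ is \defn{transitive} if some other directed path leads from $u$
to $v$. Let $\tau(G,s,t)$ be the minimum number of transitive edges in an
$st$-orientation.

The instance is \defn{planar} if $G$ has a planar embedding with $s$ and $t$ on
the outer face, or equivalently, if $G+st$ is planar. This is the planar setting
of \cite{BDP}. Note that $\tau$ does not depend on the embedding.

In \defn{Planar Graph Orientation} \cite{MIT26}, each vertex of a plane graph has
a type that lists the permitted directions of its edges, and we seek an
orientation that every vertex permits. We need three families of types. An
\defn{$i$-in-$j$} vertex has degree $j$ and requires in-degree exactly $i$. An
\defn{alternator} has even degree and requires incoming and outgoing edges to take
turns around it. An \defn{OR vertex} requires at least one incoming edge.

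\subsection{Results: Framework}

We add one easy case and one hard case to the catalog of \cite{MIT26}.
\begin{enumerate}
\item In Theorem~\ref{thm:interval}, every vertex has an exact in-degree, and we
  may also bound the number of incoming edges in any set of consecutive edges at a
  vertex. Planar Graph Orientation stays in P, even if some bounds may be violated
  at a price. Alternators are a special case.
\item In Theorem~\ref{thm:spine}, we combine degree-$4$ alternators with
  \textsc{or} vertices in place of exact in-degrees. The problem is then
  NP-complete, even with all alternators on one line.
\end{enumerate}
Face potentials have a long history that predates \cite{MIT26}. They appear in
planar flow algorithms \cite{Has81,KNK93}, and they give the distributive lattice
of orientations with fixed degrees, including planar $st$-orientations
\cite{OdM94,Pro02,Fel04}. Eppstein and Mumford \cite{EM09} used such a lattice to
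impose side constraints on rectangular layouts. The proof of
Theorem~\ref{thm:interval} consists of these known tools; our contribution there
is to identify a class of constraints that they handle and that captures
transitivity.

\subsection{Results: Applications}

Table~\ref{tab:results} compares our results with those known for general graphs.
\begin{enumerate}
\item In Section~\ref{sec:easy}, we decide in $O(n^2)$ time whether a planar
  instance has $\tau=0$. We deduce polynomial-time algorithms for $\tau\le k$ with
  $k$ fixed, and for recognizing cover graphs of planar lattices. We also
  approximate $\tau$ within a factor of $2$, and compute it exactly for maximum
  degree $3$.
\item In Section~\ref{sec:hard}, we prove that deciding $\tau\le k$ is NP-complete
  for planar instances when $k$ is part of the input. This resolves the open
  problem of \cite{BDP}.
\end{enumerate}

\begin{table}[h]
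\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Task} & \textbf{General instances} & \textbf{Planar instances}\\ \hline
decide $\tau=0$ & NP-complete \cite{BDP} & $O(n^2)$ (Theorem~\ref{thm:zero})\\ \hline
decide $\tau\le k$, fixed $k$ & NP-complete for $k=0$ &
  $O(n^{k+2})$ (Corollary~\ref{cor:fixed})\\ \hline
approximate $\tau$ & NP-hard for every factor &
  factor $2$ (Theorem~\ref{thm:approx})\\ \hline
compute $\tau$, degree $\le3$ & NP-hard \cite{DL26} &
  polynomial (Theorem~\ref{thm:cubic})\\ \hline
compute $\tau$ & NP-hard \cite{BDP} &
  NP-hard, degree $\le5$ (Theorem~\ref{thm:hard})\\ \hline
\end{tabular}
\caption{The complexity of finding $st$-orientations with few transitive edges.
The second and third entries for general instances follow from the first.}
\label{tab:results}
\end{table}

\subsection{Outline}

Section~\ref{sec:angles} recalls how planar $st$-orientations and their transitive
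edges are described by angles. Section~\ref{sec:framework} proves our two results
on Planar Graph Orientation. Section~\ref{sec:easy} turns the first into
algorithms, and Section~\ref{sec:hard} turns the second into the NP-hardness proof.

\section{Angle Labelings}
\label{sec:angles}

This section collects known facts, on which the integer program of \cite{BDP} is
also based. We first make the graph $2$-connected.

\begin{observation}\label{obs:normal}
Adding a new vertex adjacent to $s$ and $t$ turns a planar instance into a
$2$-connected planar instance with the same $st$-orientations and the same
transitive edges.
\end{observation}
\begin{proof}
The new path must be directed from $s$ to $t$, and neither of its edges is
transitive. It can only make the edge $st$ transitive. If that edge exists, it was
transitive already, because $n\ge3$ and every vertex lies on a directed path from
$s$ to $t$.
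\end{proof}

So let $G$ be a $2$-connected plane graph with $s$ and $t$ on the outer face.
Every face is bounded by a cycle. An \defn{angle} is a pair consisting of a face
and a vertex on it. In an orientation, the angle is \defn{small} if the two edges
of the face at that vertex both enter it or both leave it, and \defn{flat}
otherwise.

\begin{theorem}[Angle labelings \cite{FOR95,DP03}; see also {\cite[Section~3]{BDP}}]
\label{thm:angles}
Recording which angles are small and which are flat is a bijection from the
$st$-orientations of $G$ to the labelings of the angles in which
\begin{enumerate}
\item every face, including the outer face, has exactly two small angles; and
\item $s$ and $t$ have no flat angle, and every other vertex has exactly two.
\end{enumerate}
The bijection can be computed in linear time in both directions.
\end{theorem}

In particular, the small angles of the outer face are at $s$ and $t$, so both
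sides of the outer face are directed from $s$ to $t$.

\begin{definition}
An edge is \defn{tight} in an incident face $f$ if the angles of $f$ at both ends
of the edge are small.
\end{definition}

\begin{lemma}[\cite{BDP}]\label{lem:tight}
An edge of an $st$-orientation is transitive if and only if it is tight in at
least one of its two faces.
\end{lemma}
\begin{proof}
If $e=u\to v$ is tight in $f$, then all other angles of $f$ are flat, so the rest
of the boundary of $f$ is a directed path from $u$ to $v$.

Conversely, suppose that $e$ and another directed path from $u$ to $v$ form a
cycle $C$. Let $f$ be the face next to $e$ inside $C$. Its boundary consists of
two directed paths from a vertex $a$ to a vertex $b$, one of which contains $e$.
Hence $a$ reaches $u$. Because $s$ is on the outer face, a directed path from $s$
to $a$ meets $C$. All of $C$ is reachable from $u$, so $u$ reaches $a$, and
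acyclicity gives $a=u$. Symmetrically $b=v$. Thus $e$ is tight in $f$.
\end{proof}

\section{Graph Orientation Framework}
\label{sec:framework}

Section~\ref{subsec:interval} widens the easy alternator case of \cite{MIT26}, and
Section~\ref{subsec:spine} shows that it depends on the in-degrees being exact.

\subsection{Interval Constraints}
\label{subsec:interval}

Let $H$ be a connected plane graph without loops, in which each vertex $v$ has a
required in-degree $d(v)$.

\begin{definition}
An \defn{interval} at a vertex $v$ is a set $I$ of edges that are consecutive in
the cyclic order around $v$. In an orientation, $\inn(I)$ is the number of edges
of $I$ that enter $v$. An \defn{interval constraint} is an inequality
$\inn(I)\le c$ with $c$ an integer. Its \defn{excess} is $\max\{0,\inn(I)-c\}$.
\end{definition}

An $i$-in-$j$ vertex needs no interval constraint. An alternator of degree $2j$ is
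a vertex with $d(v)=j$ and with $\inn(I)\le1$ for every interval of two edges. The
following theorem therefore generalizes the alternator theorem of \cite{MIT26}.

\begin{theorem}\label{thm:interval}
Suppose we are given $H$, $d$, a list of \emph{hard} interval constraints, and a
list of \emph{soft} interval constraints with nonnegative rational weights. In
polynomial time, we can find an orientation with in-degrees $d$ that satisfies the
hard constraints and minimizes the weighted excess of the soft constraints, or
report that no orientation with in-degrees $d$ satisfies the hard constraints.

If there are no soft constraints and one orientation with in-degrees $d$ is given,
then $O(N^2)$ time suffices, where $N$ is the number of edges plus the number of
constraints.
\end{theorem}

Fix a \defn{reference orientation} with in-degrees $d$, and write $\inn_0(I)$ for
its counts. Let $L(e)$ and $R(e)$ be the faces to the left and right of an edge
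$e$ in this orientation. A \defn{potential} is an integer function $\pi$ on the
faces of $H$ such that
\begin{equation}\label{eq:potential}
0\le \pi(L(e))-\pi(R(e))\le 1\qquad\text{for every edge } e.
\end{equation}
It \defn{encodes} the orientation obtained from the reference by reversing the
edges at which this difference is $1$. The point is that the count on an interval
depends on only two values of $\pi$.

\begin{lemma}\label{lem:potential}
The orientations encoded by potentials are exactly those with in-degrees $d$. If
an interval $I$ is preceded by face $g$ and followed by face $f$ in
counterclockwise order around its vertex, then the orientation encoded by $\pi$
has
\begin{equation}\label{eq:telescope}
\inn(I)=\inn_0(I)+\pi(f)-\pi(g).
\end{equation}
\end{lemma}
\begin{proof}
First let $I$ be a single edge $e$ at $v$. If $e$ leaves $v$ in the reference,
then $L(e)=f$ and $R(e)=g$, and reversing $e$ raises the count by one. If $e$
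enters $v$, then $L(e)=g$ and $R(e)=f$, and reversing $e$ lowers the count by one.
Both cases give \eqref{eq:telescope}. For a longer interval, the sum over its
edges telescopes. Taking all edges at $v$ gives $f=g$, so the in-degree of $v$ is
unchanged.

Conversely, take an orientation with in-degrees $d$. The reference edges that it
reverses have equal in-degree and out-degree at every vertex, so they split into
edge-disjoint directed cycles. Let $\pi(f)$ be the number of counterclockwise
cycles that enclose $f$ minus the number of clockwise cycles that enclose $f$.
Then $\pi(L(e))-\pi(R(e))$ is $1$ on the cycles and $0$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
A maximum flow computation finds a reference orientation or shows that there is
none. By Lemma~\ref{lem:potential}, we may then search for a potential. The
inequalities \eqref{eq:potential} and the hard constraints all have the form
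$\pi(f)-\pi(g)\le c'$ for an integer $c'$. The Bellman--Ford algorithm finds an
integer solution to such a system, or proves it infeasible, in $O(N^2)$ time. This
handles the case without soft constraints.

In general, allow $\pi$ to be real, and use \eqref{eq:telescope} to define
$\inn(I)$. The weighted excess is then a convex piecewise linear function, and
linear programming yields a minimizer $\pi$ subject to the same inequalities. For
$\xi\in[0,1)$, put $\pi_\xi(f)=\lfloor\pi(f)+\xi\rfloor$. Consider any two faces
$f,g$, and let $\Delta=\pi(f)-\pi(g)$. The difference $\pi_\xi(f)-\pi_\xi(g)$ is
always $\lfloor\Delta\rfloor$ or $\lceil\Delta\rceil$, and its average over $\xi$
is $\Delta$. So every $\pi_\xi$ satisfies all the inequalities. Each excess is a
function of one such difference and is linear between consecutive integers, so its
average over $\xi$ is its value at $\pi$. Hence some $\pi_\xi$ is optimal. As
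$\xi$ grows, each value $\pi_\xi(f)$ changes at most once, so we can try all the
candidates.
\end{proof}

\subsection{Alternators and OR Vertices}
\label{subsec:spine}

The hard problem that we need has a particularly simple layout. Degree-$4$
alternators $y_1,\dots,y_m$ are stacked from bottom to top along a vertical line.
Each has two edges going left and two going right, which we call its \defn{ports}
$\SW,\NW,\SE,\NE$. A port is \defn{active} if it points away from its alternator.
We name the two states of an alternator so that
\[
y=0:\ \ \SW(y)\text{ and }\NE(y)\text{ are active};\qquad
y=1:\ \ \NW(y)\text{ and }\SE(y)\text{ are active}.
\]
On each side, number the ports $1,\dots,2m$ from bottom to top, so that $y_i$ owns
ports $2i-1$ and $2i$. Every port ends at an \textsc{or} vertex on its own side,
or else is \defn{unused} and ends at an unconstrained leaf. We identify an
\textsc{or} vertex with its set of ports. Planarity says that these disjoint sets
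are \defn{noncrossing} on each side: there are no ports $p<q<p'<q'$ with $p,p'$ in
one set and $q,q'$ in another.

\begin{definition}
In \defn{Spine Orientation}, we are given such an arrangement, and we ask for
states of the alternators that give every \textsc{or} vertex an active port.
\end{definition}

\begin{theorem}\label{thm:spine}
Spine Orientation is NP-complete.
\end{theorem}
\begin{proof}
Reduce from Planar Monotone Rectilinear 3SAT, which de Berg and Khosravi
\cite{dBK12} proved NP-complete. Here each clause has at most three literals,
which are all positive or all negative. The formula comes with a crossing-free
drawing in which the variables are disjoint segments of a line, the positive
clauses lie on one side, and the negative clauses lie on the other. Make the line
vertical, with the positive clauses on the left.

Consider a variable $x$ with at most $a$ positive and at most $b$ negative
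occurrences, where $a,b\ge1$. Replace it by alternators
$p_1,\dots,p_a,q_0,q_1,\dots,q_b$, from bottom to top, and add these \textsc{or}
vertices:
\begin{center}
\begin{tabular}{lll}
$\{\NE(p_i),\SE(p_{i+1})\}$ & for $1\le i<a$, & which says $p_i\le p_{i+1}$;\\
$\{\NE(p_a),\NE(q_0)\}$ & & which says $p_a=0$ or $q_0=0$;\\
$\{\NW(q_i),\SW(q_{i+1})\}$ & for $0\le i<b$, & which says $q_i\ge q_{i+1}$.
\end{tabular}
\end{center}
Each clause also becomes an \textsc{or} vertex. Counting from the bottom, the
$i$th positive occurrence of $x$ uses port $\NW(p_i)$, and the $i$th negative
occurrence uses port $\SE(q_i)$.

No port is used twice. The clauses meet the line in their original order, and no
used port lies between the two ports of an added \textsc{or} vertex. So the sets
are noncrossing.

Given a satisfying assignment, set all $p_i=1$ and all $q_i=0$ if $x$ is true, and
do the opposite if $x$ is false. This satisfies the added vertices and activates
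the port of every true literal. Conversely, given a solution, let $x$ be true
exactly when $p_a=1$. An active $\NW(p_i)$ means $p_i=1$, so $p_a=1$. An active
$\SE(q_i)$ means $q_i=1$, so $q_0=1$ and $p_a=0$. Hence every clause has a true
literal.
\end{proof}

\section{Avoiding Transitive Edges}
\label{sec:easy}

Let $(G,s,t)$ be a planar instance, made $2$-connected by
Observation~\ref{obs:normal} and embedded with $s$ and $t$ on the outer face. Its
\defn{angle graph} $H$ has a node for each vertex and each face of $G$, and an
edge for each angle, joining the vertex to the face. This is a connected plane
graph of size $O(n)$.

Direct a small angle toward its face and a flat angle toward its vertex.
Theorem~\ref{thm:angles} then identifies the $st$-orientations of $G$ with the
orientations of $H$ that have in-degree $0$ at $s$ and $t$ and in-degree $2$ at
every other node.

For an edge $e$ on a face $f$, let $I_{e,f}$ consist of the two angles of $f$ at
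the ends of $e$. They are consecutive around the node $f$, so $I_{e,f}$ is an
interval. The constraint
\begin{equation}\label{eq:nontight}
\inn(I_{e,f})\le1
\end{equation}
has excess $1$ if $e$ is tight in $f$, and excess $0$ otherwise. (For a
quadrilateral face, its four constraints define exactly an alternator.)

\subsection{Zero Transitive Edges}

\begin{theorem}\label{thm:zero}
Given a planar instance and a set $E_0$ of edges, in $O(n^2)$ time we can find an
$st$-orientation in which no edge of $E_0$ is transitive, or report that there is
none. In particular, we can decide whether $\tau=0$.
\end{theorem}
\begin{proof}
Make \eqref{eq:nontight} a hard constraint for each $e\in E_0$ and both of its
faces. By Lemma~\ref{lem:tight}, these $O(n)$ constraints say that no edge of
$E_0$ is transitive. Any $st$-orientation \cite{ET76} provides the reference
orientation for Theorem~\ref{thm:interval}.
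\end{proof}

Trying every set of at most $k$ edges as the complement of $E_0$ gives the
following.

\begin{corollary}\label{cor:fixed}
For each fixed $k$, we can decide in $O(n^{k+2})$ time whether a planar instance
has $\tau\le k$.
\end{corollary}

A finite poset is \defn{planar} if its Hasse diagram can be drawn upward without
crossings. Its \defn{cover graph} is the Hasse diagram with the directions
forgotten.

\begin{corollary}
We can decide in $O(n^4)$ time whether a graph is the cover graph of a planar
lattice.
\end{corollary}
\begin{proof}
The cover graph of a planar lattice stays planar when we join the least and
greatest elements \cite{Pla76}. So its Hasse diagram is an $st$-orientation,
without transitive edges, of a planar instance. Conversely, every
$st$-orientation of a planar instance can be drawn upward without crossings
\cite{DT88}. If it has no transitive edge, then it is the Hasse diagram of a
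planar poset with a least and a greatest element, and every such poset is a
lattice \cite{KR75}. It thus suffices to apply Theorem~\ref{thm:zero} to each pair
$s,t$ for which $G+st$ is planar and $2$-connected.
\end{proof}

\subsection{Few Transitive Edges}

Now make every constraint \eqref{eq:nontight} soft, with weight $1$. The total
excess of an $st$-orientation is the number $\sigma$ of pairs $(e,f)$ with $e$
tight in $f$. By Theorem~\ref{thm:interval}, we can minimize $\sigma$ in
polynomial time.

\begin{theorem}\label{thm:approx}
For a planar instance, we can find in polynomial time an $st$-orientation with at
most $2\tau$ transitive edges.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:tight}, each transitive edge contributes $1$ or $2$ to $\sigma$,
and the other edges contribute $0$. So the minimum of $\sigma$ is at most $2\tau$,
and an orientation that attains it has at most that many transitive edges.
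\end{proof}

The factor $2$ comes only from edges that are tight in both faces, and these need
endpoints of high degree.

\begin{theorem}\label{thm:cubic}
We can compute $\tau$, and an orientation that attains it, in polynomial time for
planar instances of maximum degree $3$. More generally, it suffices that every
edge other than $st$ have an endpoint outside $\{s,t\}$ of degree at most $3$.
\end{theorem}
\begin{proof}
Observation~\ref{obs:normal} preserves the more general hypothesis. An edge that
is tight in both faces has two small angles at each endpoint. A vertex outside
$\{s,t\}$ has two flat angles, so it has at most one small angle if its degree is
at most $3$. Therefore only the edge $st$ can be tight twice. If that edge exists,
it is tight twice in every $st$-orientation. So $\sigma$ and the number of
transitive edges differ by a constant, and minimizing one minimizes the other.
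\end{proof}

Lemma~\ref{lem:tight} uses that $s$ and $t$ share a face. We do not know the
complexity of deciding $\tau=0$ when $G$ is planar but $G+st$ is not.

\section{Minimizing Transitive Edges}
\label{sec:hard}

We now show that edges tight in both faces are a real obstacle, and not merely a
weakness of the algorithm above.

\begin{theorem}\label{thm:hard}
Given a planar instance $(G,s,t)$ and an integer $k$, it is NP-complete to decide
whether $\tau(G,s,t)\le k$. This holds even if $G$ is a $2$-connected plane graph
of maximum degree $5$, with $s$ and $t$ on the outer face, whose inner faces are
all triangles or quadrilaterals.
\end{theorem}

We reduce from Spine Orientation. Every vertex gadget is a ladder whose rungs
store bits. We set $k$ to the number of triangular faces, each of which forces one
transitive edge, so that nothing is left to spend elsewhere.
Section~\ref{subsec:ladders} analyzes such graphs, and
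Section~\ref{subsec:reduction} arranges the ladders.

\subsection{Ladder Graphs}
\label{subsec:ladders}

We build a plane graph from bottom to top. Its current upper boundary is a path
$v_0,\dots,v_w$, listed from left to right and called the \defn{front}. Initially
the front is the single vertex $s$. To \defn{lift} a path, draw a copy just above
it and join each vertex to its copy. The joining edges are \defn{rails}, the edges
of the copy are \defn{rungs}, and the quadrilaterals between the path and its copy
are \defn{cells}. Lifting a path twice means lifting it and then lifting the copy.
We use three operations; see Figure~\ref{fig:events}.
\begin{itemize}
\item A \defn{spacer} lifts the whole front once.
\item An \defn{$(a,b)$-birth} at $v_i$ lifts $v_0,\dots,v_i$ a total of $a$ times,
  and separately lifts $v_i,\dots,v_w$ a total of $b$ times. It then joins the
  topmost left and right copies of $v_i$ by a new rung.
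\item An \defn{$(a,b)$-death} of the rung $v_iv_{i+1}$ lifts $v_0,\dots,v_i$ a
  total of $a$ times, and lifts $v_{i+1},\dots,v_w$ a total of $b$ times. It then
  identifies the topmost copies of $v_i$ and $v_{i+1}$.
\end{itemize}
In each case, the topmost copies form the new front. Births and deaths are called
\defn{events}, and we only use $(a,b)\in\{(1,1),(2,1),(1,2)\}$. An event creates
one face besides cells, its \defn{wedge}, which is bounded by one rung, $a$ rails
on the left, and $b$ rails on the right. The wedge is a triangle if $a=b=1$ and a
quadrilateral otherwise.

\begin{figure}[h]
\centering
\begin{tikzpicture}[rail/.style={-latex,thick}, rung/.style={thick,blue},
  dot/.style={circle,fill,inner sep=1.2pt}]
\begin{scope}
  \fill[black!12] (1.5,0)--(1,1.6)--(2,1.6)--cycle;
  \draw[rung] (0,0)--(3,0) (0,1.6)--(3,1.6);
  \draw[rail] (0,0)--(0,1.6);   \draw[rail] (1.5,0)--(1,1.6);
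  \draw[rail] (1.5,0)--(2,1.6); \draw[rail] (3,0)--(3,1.6);
  \foreach \x/\y in {0/0,1.5/0,3/0,0/1.6,1/1.6,2/1.6,3/1.6} \node[dot] at (\x,\y) {};
  \node at (1.5,-0.5) {$(1,1)$-birth};
\end{scope}
\begin{scope}[shift={(4.8,0)}]
  \fill[black!12] (1.5,0)--(1.1,0.8)--(1,1.6)--(2,1.6)--cycle;
  \draw[rung] (0,0)--(3,0) (0,0.8)--(1.1,0.8) (0,1.6)--(3,1.6);
  \draw[rail] (0,0)--(0,0.8);     \draw[rail] (0,0.8)--(0,1.6);
  \draw[rail] (1.5,0)--(1.1,0.8); \draw[rail] (1.1,0.8)--(1,1.6);
  \draw[rail] (1.5,0)--(2,1.6);   \draw[rail] (3,0)--(3,1.6);
  \foreach \x/\y in {0/0,1.5/0,3/0,0/0.8,1.1/0.8,0/1.6,1/1.6,2/1.6,3/1.6}
    \node[dot] at (\x,\y) {};
  \node at (1.5,-0.5) {$(2,1)$-birth};
\end{scope}
\begin{scope}[shift={(9.6,0)}]
  \fill[black!12] (1,0)--(2,0)--(1.5,1.6)--cycle;
  \draw[rung] (0,0)--(3,0) (0,1.6)--(3,1.6);
  \draw[rail] (0,0)--(0,1.6);   \draw[rail] (1,0)--(1.5,1.6);
  \draw[rail] (2,0)--(1.5,1.6); \draw[rail] (3,0)--(3,1.6);
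  \foreach \x/\y in {0/0,1/0,2/0,3/0,0/1.6,1.5/1.6,3/1.6} \node[dot] at (\x,\y) {};
  \node at (1.5,-0.5) {$(1,1)$-death};
\end{scope}
\end{tikzpicture}
\caption{Three events, each with one other column on either side. Rungs are blue,
rails are drawn pointing upward, and the wedge is shaded. The unshaded faces are
cells.}
\label{fig:events}
\end{figure}

\begin{definition}
A \defn{ladder graph} is built by a sequence of events with one spacer between any
two consecutive events. The front must contain a rung after every event but the
last, and the last event leaves a single vertex $t$. A \defn{column} consists of a
rung created by a birth, all its successive copies up to the one that dies, and
the cells between them.
\end{definition}

A ladder graph is simple. The rails at the left ends of the fronts form a path
from $s$ to $t$ with at least three edges, as do the rails at the right ends.
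These two paths bound the outer face. Every face is bounded by a cycle, so the
graph is $2$-connected.

The spacers have two effects. First, no two wedges share an edge. Second, no
vertex is the tip of two wedges. A vertex has at most two rungs, and it has at
most two rails unless it is the tip of a wedge, in which case it has at most
three. So the maximum degree is at most $5$.

Call an orientation \defn{upright} if every rail points from a vertex to its copy.
The \defn{value} of a rung is $1$ if it points right and $0$ if it points left.

\begin{lemma}\label{lem:upright}
Every upright orientation is an $st$-orientation. No rung is tight in any face,
and no rail is tight in the outer face. A rail is tight in an inner face exactly
in the following cases.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
\textup{\textbf{Face}} & \textup{\textbf{A left rail is tight}} &
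  \textup{\textbf{A right rail is tight}}\\ \hline
\textup{cell with lower value $x$ and upper value $x'$} &
  $(x,x')=(1,0)$ & $(x,x')=(0,1)$\\ \hline
\textup{wedge of an $(a,b)$-birth, with value $y$} &
  $a=1,\ y=0$ & $b=1,\ y=1$\\ \hline
\textup{wedge of an $(a,b)$-death, with value $y$} &
  $a=1,\ y=1$ & $b=1,\ y=0$\\ \hline
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
The rungs form vertex-disjoint paths, and every rail leads from one of these paths
(possibly a single vertex) to one that is completed later. So there is no directed
cycle. Every vertex but $s$ has an entering rail and every vertex but $t$ has a
leaving rail. Hence we have an $st$-orientation.

On the boundary of a face, a rung lies between two rails that both leave it or
both enter it. So exactly one of its two angles is small, and it is not tight. Two
consecutive rails on the same side of a face form a flat angle. This rules out the
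rails of the outer face and the rails on a two-rail side of a wedge. The two rails
at the tip of a wedge form a small angle. Finally, a rail forms a small angle with
a rung at its lower end exactly when the rung points away from the rail, and with
a rung at its upper end exactly when the rung points toward the rail. The table
follows.
\end{proof}

We use four kinds of columns. The last two entries in each row below are the
values for which, by Lemma~\ref{lem:upright}, no rail is tight in the birth wedge
and in the death wedge.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Column} & \textbf{Birth} & \textbf{Death} &
  \textbf{First value} & \textbf{Last value}\\ \hline
alternator & $(1,1)$ & $(1,1)$ & none & none\\ \hline
left \textsc{or} & $(2,1)$ & $(2,1)$ & $0$ & $1$\\ \hline
right \textsc{or} & $(1,2)$ & $(1,2)$ & $1$ & $0$\\ \hline
idle & $(2,1)$ & $(1,2)$ & $0$ & $0$\\ \hline
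\end{tabular}
\end{center}
Thus the triangular faces are exactly the wedges of the alternator columns.

It remains to force the rails upward. We do this by passing the direction of the
outer boundary along a row of cells, much as parallel edges propagate along a
strip of a rhombus tiling.

\begin{lemma}\label{lem:cell}
In any $st$-orientation, if neither rung of a cell is transitive, then its two
rails both point up or both point down.
\end{lemma}
\begin{proof}
Suppose one rail points up and the other points down. Then each rung has a rail
entering one of its ends and a rail leaving the other. Whichever way the rung
points, its two angles in the cell are both small or both flat. The cell has
exactly two small angles, so one of the rungs is tight, and hence transitive.
\end{proof}

\begin{lemma}\label{lem:budget}
Consider a ladder graph with $k$ triangular faces in which no front meets two
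alternator columns. If an $st$-orientation has at most $k$ transitive edges, then
it is upright, and each transitive edge is tight in a triangular face.
\end{lemma}
\begin{proof}
A triangular face has two small angles, so exactly one of its edges is tight in
it. These $k$ edges are distinct, because wedges share no edges. They are
transitive, so no other edge is. In particular, a transitive rung must belong to
an alternator column.

Every lift includes the left end or the right end of the front, so one of its
rails lies on the outer face. That rail points up, because both sides of the outer
face are directed from $s$ to $t$. By Lemma~\ref{lem:cell}, if no cell of the lift
has a transitive rung, then all rails of the lift point up.

Apply this first to the two lifts of an event that creates a triangle. They copy
only rungs of the other columns in the front, none of which is an alternator
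column. So both rails of every triangle point up. The rung of a triangle then has
one small and one flat angle in it, and is not tight there. Hence no rung at all
is transitive. The previous paragraph now applies to every lift, so the
orientation is upright.
\end{proof}

\subsection{The Reduction}
\label{subsec:reduction}

Take an instance of Spine Orientation with alternators $y_1,\dots,y_m$. On each
side, partition the ports into \defn{blocks}: one block for each \textsc{or}
vertex, and a singleton block for each unused port. The blocks on each side are
noncrossing. An \textsc{or} vertex gets a left or right \textsc{or} column,
according to its side, and an unused port gets an idle column. Each $y_i$ gets an
alternator column.

We build a ladder graph $G$ whose front always consists of some \defn{left
columns}, then at most one alternator column, and then some \defn{right columns}.
Begin with the birth of one extra idle column, which counts as a left column. Then
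do the following for $j=1,\dots,2m$.
\begin{enumerate}
\item If left port $j$ is the first port of its block, the column of that block is
  born, as the new rightmost left column. If right port $j$ is the first port of
  its block, the column of that block is born, as the new leftmost right column.
\item If $j=2i-1$, the column of $y_i$ is born, between the left and right
  columns. If $j=2i$, it dies. Call the resulting triangle $T_j$.
\item If left port $j$ is the last port of its block, the column of that block
  dies. Do the same for right port $j$.
\end{enumerate}
Finish with the death of the extra column. There are $O(m)$ events, so $G$ has
$O(m^2)$ vertices. It has $k=2m$ triangular faces.

\begin{lemma}\label{lem:adjacent}
The left rail of $T_j$ is the right rail of a cell in the column of the block that
contains left port $j$. Symmetrically, the right rail of $T_j$ is the left rail of
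a cell in the column of the block that contains right port $j$.
\end{lemma}
\begin{proof}
Let $A$ be the block of left port $j$. Its column is in the front when $T_j$ is
created. A left column to its right would belong to a block $B$ that was born
later and has not died. As $j\notin B$, this means
$\min A<\min B<j<\max B$, so $A$ and $B$ would cross. Hence the column of $A$ is
the rightmost left column, and the left lift of the event gives it a cell next to
$T_j$.
\end{proof}

\begin{lemma}\label{lem:ports}
Consider an upright orientation in which, for each $i$, all rungs in the column of
$y_i$ have the same value, and take this value as the state of $y_i$. Then the
left rail of $T_j$ is tight in $T_j$ if and only if left port $j$ is active. The
same holds on the right.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:upright}. In the birth wedge $T_{2i-1}$, the left rail is
tight when $y_i=0$ and the right rail is tight when $y_i=1$. These are the
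conditions for $\SW(y_i)$ and $\SE(y_i)$ to be active. In the death wedge
$T_{2i}$, the left rail is tight when $y_i=1$ and the right rail is tight when
$y_i=0$. These are the conditions for $\NW(y_i)$ and $\NE(y_i)$.
\end{proof}

We now have everything needed for the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem is in NP, since an orientation is a certificate. The graph $G$ has the
stated structure, as noted in Section~\ref{subsec:ladders}. By
Theorem~\ref{thm:spine}, it suffices to show that the Spine Orientation instance
has a solution if and only if $\tau(G,s,t)\le k$.

\textbf{From a solution to an orientation.}
Direct all rails upward. Give every rung in the column of $y_i$ the state of
$y_i$, and give every rung in an idle column the value $0$. For each left
\textsc{or} vertex, choose an active port $j$. By Lemma~\ref{lem:adjacent}, its
column has a cell next to $T_j$. Give the value $0$ to the rungs below that cell
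and $1$ to the rungs above it. Treat each right \textsc{or} vertex in the same
way, with $1$ below and $0$ above.

By Lemma~\ref{lem:upright}, this is an $st$-orientation, and no edge is tight in
the outer face, in a quadrilateral wedge, or in a cell whose two rungs have equal
values. In the chosen cell of a left \textsc{or} column, only the right rail is
tight. This is the left rail of $T_j$, which is already tight in $T_j$ by
Lemma~\ref{lem:ports}. The right \textsc{or} columns are symmetric. So every
transitive edge is tight in a triangle, and there are exactly $k$ such edges.

\textbf{From an orientation to a solution.}
Take an $st$-orientation with at most $k$ transitive edges. By
Lemma~\ref{lem:budget}, it is upright, and each transitive edge is a rail of some
$T_j$ that is tight in $T_j$.

By Lemma~\ref{lem:adjacent}, no cell of an alternator column shares a rail with a
triangle. So these cells have no tight rail, and Lemma~\ref{lem:upright} shows
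that the value is constant along each alternator column. Use these values as the
states of the alternators.

Now consider the column of a left \textsc{or} vertex $A$. Its wedges share no edge
with a triangle, so they have no tight rail. Hence its first value is $0$ and its
last value is $1$. Some cell of the column therefore has lower value $0$ and upper
value $1$, and the right rail of that cell is transitive. This rail must be the
left rail of some $T_j$, and it must be tight in $T_j$. Left port $j$ belongs to
$A$ by Lemma~\ref{lem:adjacent}, and it is active by Lemma~\ref{lem:ports}. The
same argument, with a change from $1$ to $0$, applies to each right \textsc{or}
vertex. So every \textsc{or} vertex has an active port.
\end{proof}

As in \cite{BDP}, the hardness does not depend on prescribing the source and the
sink.

\begin{corollary}
It is NP-complete to decide whether a planar graph has an acyclic orientation with
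one source, one sink, and at most $k$ transitive edges.
\end{corollary}
\begin{proof}
Attach a new leaf to each of $s$ and $t$. A leaf is always a source or a sink, so
the two leaves must be the source and the sink. After reversing all edges if
necessary, the valid orientations are exactly the extensions of the
$st$-orientations of $G$, with the same transitive edges.
\end{proof}

Theorems~\ref{thm:cubic} and~\ref{thm:hard} leave maximum degree $4$ undecided. We
also do not know whether the planar problem is fixed-parameter tractable in $k$,
or whether the factor $2$ in Theorem~\ref{thm:approx} can be improved.

\begin{thebibliography}{99}

\bibitem{dBK12}
M.~de Berg and A.~Khosravi.
Optimal binary space partitions for segments in the plane.
\emph{International Journal of Computational Geometry \& Applications},
22(3):187--205, 2012.

\bibitem{BDP}
C.~Binucci, W.~Didimo, and M.~Patrignani.
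$st$-orientations with few transitive edges.
In \emph{Graph Drawing and Network Visualization (GD 2022)}. arXiv:2208.11414.

\bibitem{BLMOP}
C.~Binucci, G.~Liotta, F.~Montecchiani, G.~Ortali, and T.~Piselli.
On the parameterized complexity of computing $st$-orientations with few transitive
edges.
In \emph{Mathematical Foundations of Computer Science (MFCS 2023)}.
arXiv:2306.03196.

\bibitem{DT88}
G.~Di Battista and R.~Tamassia.
Algorithms for plane representations of acyclic digraphs.
\emph{Theoretical Computer Science}, 61:175--198, 1988.

\bibitem{DTT92}
G.~Di Battista, R.~Tamassia, and I.~G. Tollis.
Area requirement and symmetry display of planar upward drawings.
\emph{Discrete \& Computational Geometry}, 7:381--401, 1992.

\bibitem{DP03}
W.~Didimo and M.~Pizzonia.
Upward embeddings and orientations of undirected planar graphs.
\emph{Journal of Graph Algorithms and Applications}, 7(2):221--241, 2003.

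\bibitem{DL26}
J.~D\"ocker and S.~Linz.
Orientations without transitive arcs for cubic graphs and phylogenetic networks.
arXiv:2608.28654, 2026.

\bibitem{EM09}
D.~Eppstein and E.~Mumford.
Orientation-constrained rectangular layouts.
In \emph{Algorithms and Data Structures (WADS 2009)}. arXiv:0904.4312.

\bibitem{ET76}
S.~Even and R.~E. Tarjan.
Computing an $st$-numbering.
\emph{Theoretical Computer Science}, 2(3):339--344, 1976.

\bibitem{Fel04}
S.~Felsner.
Lattice structures from planar graphs.
\emph{Electronic Journal of Combinatorics}, 11(1):R15, 2004.

\bibitem{FOR95}
H.~de Fraysseix, P.~Ossona de Mendez, and P.~Rosenstiehl.
Bipolar orientations revisited.
\emph{Discrete Applied Mathematics}, 56:157--179, 1995.

\bibitem{Has81}
R.~Hassin.
Maximum flow in $(s,t)$ planar networks.
\emph{Information Processing Letters}, 13(3):107, 1981.

\bibitem{KR75}
D.~Kelly and I.~Rival.
Planar lattices.
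\emph{Canadian Journal of Mathematics}, 27(3):636--665, 1975.

\bibitem{KNK93}
S.~Khuller, J.~Naor, and P.~Klein.
The lattice structure of flow in planar graphs.
\emph{SIAM Journal on Discrete Mathematics}, 6(3):477--490, 1993.

\bibitem{MIT26}
MIT Hardness Group, Z.~Abel, E.~D. Demaine, J.~Diomidova, J.~Li, and Z.~Zhou.
Planar graph orientation frameworks, applied to KPlumber and polyomino tiling.
arXiv:2603.03488, 2026.

\bibitem{OdM94}
P.~Ossona de Mendez.
\emph{Orientations bipolaires}.
PhD thesis, \'Ecole des Hautes \'Etudes en Sciences Sociales, Paris, 1994.

\bibitem{Pla76}
C.~R. Platt.
Planar lattices and planar graphs.
\emph{Journal of Combinatorial Theory, Series B}, 21(1):30--39, 1976.

\bibitem{Pro02}
J.~Propp.
Lattice structure for orientations of graphs.
arXiv:math/0209005, 2002.

\end{thebibliography}
\end{document}
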